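\documentclass{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{mainlemma}{(Main Text) Lemma}{\bfseries}{\itshape}
\spnewtheorem{maintheorem}{(Main Text) Theorem}{\bfseries}{\itshape}

\title{Short Proofs for Multi-State Perfect Phylogeny Mixture Deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A bulk tumor sample is a mixture of cell populations that are related by an unknown phylogenetic tree. El-Kebir, Satas, Oesper and Raphael formulated the recovery of this tree, for characters with any number of states, as the Perfect Phylogeny Mixture Deconvolution Problem. They characterized its solutions as the threaded spanning trees of an ancestry graph that obey a sum condition, and they showed that it is NP-complete for two states and two samples. We give short, self-contained proofs of both results. The characterization follows from one identity for subtree sums and a dimension count. The hardness follows from a reduction from \textsc{Subset Sum} with a single auxiliary character.
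\end{abstract}

\section{Introduction}

A character-based phylogeny records how the states of a set of characters change along a rooted tree. It is \emph{perfect} if no character enters the same state twice. In bulk cancer sequencing the vertices of the tree are not observed. Each sample mixes them in unknown proportions and reveals only the frequency of each state of each character. The task is to decide which trees can account for these frequencies.

For two-state characters, the admissible trees are the spanning trees of an ancestry graph that satisfy a \emph{sum condition}~\cite{AncesTree,Popic}. This case has a short algebraic explanation. The frequencies are the image of the mixing proportions under the square ancestor matrix of the tree, and the inverse of that matrix is the identity minus the parent--child matrix; see Jia et al.~\cite{Jia} and Marangola et al.~\cite[Section~III]{Marangola}.

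Copy-number aberrations call for more than two states. El-Kebir et al.~\cite{Source} extended the characterization to any number of states (see also the journal version~\cite{Spruce}). Here the matrix that maps proportions to frequencies is rectangular. Their proof introduces two classes of matrices, each with a Hamming-distance graph, and a bijection between the classes. It obtains uniqueness of the proportions by Gaussian elimination along a breadth-first search, existence by a telescoping sum, and normalization by a second telescoping sum. They also proved NP-completeness for two states and two samples, by a reduction from \textsc{Subset Sum} with two auxiliary characters and a small parameter~$\epsilon$. Qi et al.~\cite{Qi} later showed that counting and sampling the solutions are hard as well.

\paragraph{\textbf{Contributions.}}
We reprove the characterization and the hardness result of~\cite{Source}. Theorems~\ref{thm:sum}--\ref{thm:np} below are Theorems~1--3 of that paper, and only the proofs are new.

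For the characterization, we start from the fact that a cumulative frequency is the total usage of a subtree. This fact is noted in~\cite{Source} as intuition for the usage formula, and it is the weighted form of the classical additive binary coding of multi-state characters~\cite{KlugeFarris}. We observe that nothing more is needed. It gives a left inverse of the mixing map, and the map is between spaces of equal dimension once its target is chosen correctly. Uniqueness, existence and normalization then follow together, without the matrix classes, the elimination or either telescoping sum.

For the hardness, we keep the idea from~\cite{Source} of ordering the items oppositely in the two samples. We let the root hold the items that are not selected, which removes one auxiliary character, and we use explicit frequencies in place of~$\epsilon$. Apart from elementary linear algebra, the only result we import is the NP-completeness of \textsc{Subset Sum}.

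\section{The Perfect Phylogeny Mixture Deconvolution Problem}

We follow the model of~\cite{Source}. There are $m$ samples and $n$ characters, with states in $K=\{0,\dots,k-1\}$. A \emph{frequency tensor} $\mathcal F$ consists of numbers $f_{p,(c,i)}\ge0$ with $\sum_{i\in K}f_{p,(c,i)}=1$ for every sample $p$ and character $c$.

Let $V$ consist of a root $r$ and one vertex $v_{(c,i)}$ for each character $c$ and state $i\ne0$, so that $|V|=n(k-1)+1$. We set $v_{(c,0)}=r$ for every $c$, and call $v_{(c,0)},\dots,v_{(c,k-1)}$ the \emph{$c$-vertices}. A \emph{complete perfect phylogeny tree} is a tree $T$ on $V$ rooted at $r$. We write $\delta(v)$ for the set of children of $v$. We write $v\prec_T w$ if $v$ lies on the path from $r$ to $w$, ends included.

The edge into $v_{(c,i)}$ changes character $c$ to state $i$. Thus a vertex $w$ \emph{has state $i$ for $c$} if $v_{(c,i)}$ is the last $c$-vertex on the path from $r$ to $w$. Let $T_{(c,i)}$ be the set of these vertices $w$. For each $c$, the sets $T_{(c,i)}$, $i\in K$, partition $V$.

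A \emph{usage matrix} $U=[u_{p,v}]$ has one row per sample and one column per vertex. Its entries are nonnegative and its rows sum to $1$. The tree $T$ \emph{generates} $\mathcal F$ if some usage matrix satisfies
\begin{equation}\label{eq:mix}
 f_{p,(c,i)}=\sum_{w\in T_{(c,i)}}u_{p,w}\qquad\text{for all $p$, $c$ and $i$.}
\end{equation}

\begin{problem}[Perfect Phylogeny Mixture Deconvolution Problem (PPMDP)]
Decide whether a given frequency tensor, with rational entries written in binary, is generated by some complete perfect phylogeny tree.
\end{problem}

\section{Combinatorial Characterization of the PPMDP}

We first recall the two-state condition and then state the results for general $k$. The proofs are in Supplementary Methods~\ref{sec:supp}.

\subsection{Two-State Perfect Phylogeny Mixtures}

When $k=2$, the set $T_{(c,1)}$ is the whole subtree rooted at $v_{(c,1)}$. Give this vertex the frequency $f_{p,(c,1)}$ in sample $p$, and give the root frequency $1$. The \emph{sum condition} says that, in each sample, the frequency of each vertex is at least the total frequency of its children. It is the case $k=2$ of Theorem~\ref{thm:sum} below.

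\subsection{Multi-State Perfect Phylogeny Mixtures}

With more states, a character can change again below $v_{(c,i)}$. We therefore pool the states that occur there. The \emph{descendant set} and the \emph{cumulative frequency} of $v_{(c,i)}$ in $T$ are
\[
 D_{(c,i)}=\{j\in K: v_{(c,i)}\prec_T v_{(c,j)}\},\qquad
 f_p^+(v_{(c,i)})=\sum_{j\in D_{(c,i)}}f_{p,(c,j)}.
\]
At the root, $D_{(c,0)}=K$ and $f_p^+(r)=1$ for every choice of $c$.

\begin{lemma}\label{lem:U}
For every complete perfect phylogeny tree $T$ and frequency tensor $\mathcal F$, exactly one real matrix $U$ satisfies~\eqref{eq:mix}. Its rows sum to $1$, and
\begin{equation}\label{eq:U}
 u_{p,v}=f_p^+(v)-\sum_{w\in\delta(v)}f_p^+(w).
\end{equation}
\end{lemma}

So only the signs of these entries can prevent $T$ from generating $\mathcal F$. This gives the multi-state sum condition.

\begin{theorem}\label{thm:sum}
A complete perfect phylogeny tree $T$ generates $\mathcal F$ if and only if
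\begin{equation}\label{eq:MSSC}\tag{MSSC}
 f_p^+(v)\ge\sum_{w\in\delta(v)}f_p^+(w)\qquad\text{for all samples $p$ and vertices $v$.}
\end{equation}
\end{theorem}

The descendant sets are not known before the tree is chosen, so the ancestry graph has parallel edges for the possible choices.

\begin{definition}
The \emph{multi-state ancestry graph} $G_{\mathcal F}$ is a directed multigraph on $V$. For distinct vertices $v_{(c,i)},v_{(d,j)}$ and sets $X,Y\subseteq K$, it has an edge from $v_{(c,i)}$ to $v_{(d,j)}$ labeled $(X,Y)$ whenever
\[
 \sum_{l\in X}f_{p,(c,l)}\ge\sum_{l\in Y}f_{p,(d,l)}\qquad\text{for all $p$,}
\]
and, in case $c=d$, also $Y\subsetneq X$.
\end{definition}

An edge labeled $(X,Y)$ assigns $X$ to its tail and $Y$ to its head. The root is always assigned $K$.

\begin{definition}\label{def:thread}
A spanning tree $T$ of $G_{\mathcal F}$ rooted at $r$ is \emph{threaded} if (1)~its edges at each vertex $v_{(c,i)}$ assign that vertex one and the same set $L_{(c,i)}$, and (2)~for all $c,i,j$, we have $L_{(c,j)}\subseteq L_{(c,i)}$ exactly when $v_{(c,i)}\prec_T v_{(c,j)}$.
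\end{definition}

\begin{theorem}\label{thm:thread}
A complete perfect phylogeny tree $T$ generates $\mathcal F$ if and only if it is a threaded spanning tree of $G_{\mathcal F}$ and satisfies~\eqref{eq:MSSC}. In that case it is threaded by its descendant sets, $L_{(c,i)}=D_{(c,i)}$.
\end{theorem}

In both theorems, \eqref{eq:MSSC} is evaluated on the descendant sets of $T$, as it is defined in~\cite{Source}. Remark~\ref{rem:labels} shows that arbitrary threading labels cannot be substituted for them.

Although a given tree is easy to test, finding one is hard.

\begin{theorem}\label{thm:np}
The PPMDP is NP-complete, and remains so when $k=2$ and $m=2$.
\end{theorem}

\section{Discussion}

For a fixed tree, mixing is a linear change of coordinates from usages to frequencies, whatever the number of states. The sum condition is nonnegativity of the usages, written in the new coordinates. The difficulty of the PPMDP lies in choosing the tree, and our reduction shows that it is already present when every candidate tree has at most two internal vertices. The enumeration algorithms and the treatment of noise in~\cite{Source} are outside the scope of this paper.

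\appendix
\section{Supplementary Methods}\label{sec:supp}

The statements below carry their numbers from the main text.

\subsection{Existence and Uniqueness of $U$ given $\mathcal F$ and $T$}

\begin{mainlemma}
Exactly one real matrix $U$ satisfies~\eqref{eq:mix}. It is given by~\eqref{eq:U}, and its rows sum to $1$.
\end{mainlemma}

\begin{proof}
Let $W$ be the space of real arrays $g=(g_{(c,i)})$ for which $\sum_{i\in K}g_{(c,i)}$ does not depend on $c$. This common sum and the entries with $i\neq0$ are free coordinates on $W$, so $\dim W=n(k-1)+1=|V|$. For $g\in W$, define $g^+$ in the same way as $f_p^+$. Consider the linear map
\[
 M:\mathbb R^V\to W,\qquad (Mx)_{(c,i)}=\sum_{w\in T_{(c,i)}}x_w .
\]
It does map into $W$, with common sum $\sum_w x_w$, because the sets $T_{(c,i)}$ partition $V$ for each $c$.

If $w$ has state $j$ for $c$, then $v_{(c,j)}$ is the last $c$-vertex on the path from $r$ to $w$. So $v_{(c,i)}$ lies on this path exactly when $j\in D_{(c,i)}$. Hence, for $g=Mx$ and every vertex $v$,
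\[
 g^+(v)=\sum_{w:\,v\prec_T w}x_w,\qquad\text{and therefore}\qquad
 x_v=g^+(v)-\sum_{w\in\delta(v)}g^+(w).
\]
Thus $M$ is injective. The dimensions agree, so $M$ is bijective and the last formula is its inverse. Each sample $f_p$ lies in $W$ and has common sum $1$, and \eqref{eq:mix} says that row $p$ of $U$ is $M^{-1}f_p$. \qed
\end{proof}

\subsection{Combinatorial Characterization of the PPMDP}

\begin{maintheorem}
$T$ generates $\mathcal F$ if and only if \eqref{eq:MSSC} holds.
\end{maintheorem}

\begin{proof}
By Lemma~\ref{lem:U}, the only candidate for $U$ is~\eqref{eq:U}, which satisfies~\eqref{eq:mix} and has row sums $1$. It is nonnegative exactly when \eqref{eq:MSSC} holds. \qed
\end{proof}

\begin{maintheorem}
$T$ generates $\mathcal F$ if and only if it is a threaded spanning tree of $G_{\mathcal F}$ and satisfies~\eqref{eq:MSSC}. In that case it is threaded by its descendant sets.
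\end{maintheorem}

\begin{proof}
By Theorem~\ref{thm:sum}, it suffices to show that a tree satisfying~\eqref{eq:MSSC} is threaded by its descendant sets. Label each edge with the descendant sets of its two ends. Condition~(1) is then immediate. Condition~(2) holds because $\prec_T$ is transitive and $j\in D_{(c,j)}$.

These labeled edges belong to $G_{\mathcal F}$. Indeed, for an edge $(v,w)$, \eqref{eq:MSSC} and nonnegativity of the frequencies give $f_p^+(v)\ge f_p^+(w)$ for all $p$. If the edge is $(v_{(c,i)},v_{(c,j)})$, then also $D_{(c,j)}\subseteq D_{(c,i)}\setminus\{i\}\subsetneq D_{(c,i)}$. \qed
\end{proof}

\begin{remark}\label{rem:labels}
The proof in~\cite{Source} identifies the labels of a threaded spanning tree with its descendant sets. If this is made part of Definition~\ref{def:thread}, then Theorem~\ref{thm:thread} and its proof are unchanged, and \eqref{eq:MSSC} can be read from the labels. Conditions (1) and~(2) alone do not force it.

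For an example, take one sample and two four-state characters, with frequencies $(\frac12,\frac16,\frac16,\frac16)$ and $(\frac23,\frac13,0,0)$. Make $v_{(1,1)},v_{(1,2)},v_{(1,3)}$ children of the root, with labels $\{1,2\},\{2,3\},\{1,3\}$. Hang the path $v_{(2,1)},v_{(2,2)},v_{(2,3)}$ from $v_{(1,1)}$, with labels $\{1,2,3\},\{2,3\},\{3\}$. This tree is threaded, and the sum inequalities computed from the labels hold. Yet \eqref{eq:U} gives $v_{(1,1)}$ the usage $\frac16-\frac13<0$.
\end{remark}

\subsection{Problem Complexity}

In \textsc{Subset Sum} we are given a finite set of positive integers $b_1<\dots<b_t$ and a positive integer $d$, all in binary, and ask whether some subset has sum $d$. This problem is NP-complete~\cite[Theorem~34.15]{CLRS}.

\begin{maintheorem}
The PPMDP is NP-complete, and remains so when $k=2$ and $m=2$.
\end{maintheorem}

\begin{proof}
By Theorem~\ref{thm:sum}, a tree is a certificate that can be checked in polynomial time, so the problem is in NP.

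Given an instance of \textsc{Subset Sum}, put $e=b_1+\dots+b_t$. We may assume $d\le e$. Take two-state characters $0,1,\dots,t$ and write $v_c=v_{(c,1)}$. The frequencies of state $1$, computable in polynomial time, are
\[
\begin{array}{c|ccccc}
 & v_0 & v_1 & v_2 & \cdots & v_t\\ \hline
 \text{sample 1}\ &\ d/e\ &\ b_1/e\ &\ b_2/e\ & \cdots &\ b_t/e\\
 \text{sample 2}\ & 1/2 & 1/4 & 1/8 & \cdots &\ 2^{-t-1}
\end{array}
\]
and state $0$ has the complementary frequencies.

Suppose that $T$ satisfies the sum condition, so that no child has a larger frequency than its parent. If $v_c$ were a child of $v_\ell$ with $\ell\ge1$, then sample~2 would give $c>\ell$, and sample~1 would then give $b_c\le b_\ell$, which is false. So $v_1,\dots,v_t$ are leaves, and $v_0$ is a child of $r$. Hence $T=T_I$ for some $I\subseteq\{1,\dots,t\}$, where $T_I$ attaches the leaves indexed by $I$ to $v_0$ and all other non-root vertices to $r$.

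For an arbitrary $I$, the sum condition for $T_I$ needs checking only at $v_0$ and $r$. In sample~2 it holds at both, because the leaves $v_1,\dots,v_t$ have total frequency less than $1/2$. In sample~1 it reads
\[
 \sum_{\ell\in I}b_\ell\le d
 \qquad\text{and}\qquad
 d+\Bigl(e-\sum_{\ell\in I}b_\ell\Bigr)\le e ,
\]
that is, $\sum_{\ell\in I}b_\ell=d$. By Theorem~\ref{thm:sum}, the trees that generate $\mathcal F$ therefore correspond exactly to the subsets with sum $d$. \qed
\end{proof}

\end{document}
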